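\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\pt{\partial}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Payne's conjectures for exterior Steklov eigenvalues]{Payne's conjectures and a sharp lower bound for exterior Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\xi_1,\xi_2$ be the first two Steklov eigenvalues of an exterior Lipschitz domain $U\subset\R^n$ ($n\geq 3$) whose complement has volume $V$. First we prove $\xi_1\leq (n-2)|\pt U|/(nV)$. Second we prove $\xi_2\leq (n-1)|\pt U|/(nV)$. No convexity or symmetry is assumed, and in each case equality characterizes the exterior of a ball. This confirms two conjectures made by Payne in 1956. Last we obtain a family of sharp lower bounds for $\xi_1$, whose limits are the known bounds by the support function and by the principal curvatures. For a smooth convex body of circumradius $R$ it gives $\xi_1>(n-2)/(2R)$, which is asymptotically optimal as $n\to\infty$.
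\end{abstract}

\section{Introduction}\label{sec1}

Estimating eigenvalues by elementary geometric quantities is a classical theme in geometry and mathematical physics. For the Steklov problem outside a bounded set this theme goes back to Payne \cite{Pay56}, and it has recently been taken up again in \cite{Xio23,BGGLP,NW26}. The main purpose of this paper is to prove the two upper bounds that Payne conjectured for this problem. We also improve the known lower bounds for its first eigenvalue.

Let us fix the setting. Throughout, $n\geq 3$ and $\Omega\subset\R^n$ is a non-empty bounded open set with Lipschitz boundary, possibly disconnected, such that $U:=\R^n\setminus\overline\Omega$ is connected. We call $U$ an exterior domain. We write $\Sigma=\pt U$, $V=|\Omega|$, and $\nu$ for the unit normal of $\Sigma$ directed into $U$. The exterior Steklov problem is
\begin{equation}\label{eq-problem}
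\begin{cases}
\Delta\varphi=0 &\text{in }U,\\
-\pt_\nu\varphi=\xi\varphi &\text{on }\Sigma,
\end{cases}
\end{equation}
posed in the finite energy space $E^1(U)$ recalled in Section~\ref{sec2}. By \cite{AH14} its spectrum is a sequence $0<\xi_1\leq\xi_2\leq\cdots\to\infty$, and
\begin{equation}\label{v-c}
\xi_1=\min_{f}\frac{\int_U|\nabla f|^2dx}{\int_\Sigma f^2da},\qquad
\xi_2=\min_{\int_\Sigma f\varphi_1da=0}\frac{\int_U|\nabla f|^2dx}{\int_\Sigma f^2da},
\end{equation}
where $f\in E^1(U)$ has non-zero trace and $\varphi_1$ is a first eigenfunction. If $\Omega$ is a ball of radius $R$, then $\xi_1=(n-2)/R$, $\xi_2=(n-1)/R$ and $|\Sigma|/(nV)=1/R$.

Our first two results are the following.

\begin{thm}\label{thm1}
Let $U\subset\R^n$ ($n\geq3$) be an exterior domain with Lipschitz boundary. Then
\begin{equation}\label{bound1}
\xi_1\leq\frac{(n-2)|\Sigma|}{nV},
\end{equation}
and equality holds if and only if $\Omega$ is a ball.
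\end{thm}

\begin{thm}\label{thm2}
Let $U\subset\R^n$ ($n\geq3$) be an exterior domain with Lipschitz boundary. Then
\begin{equation}\label{bound2}
\xi_2\leq\frac{(n-1)|\Sigma|}{nV},
\end{equation}
and equality holds if and only if $\Omega$ is a ball.
\end{thm}

Payne \cite{Pay56} conjectured \eqref{bound1} and \eqref{bound2} for all smooth exterior domains; we follow the formulation in \cite[Remark~9]{Xio23}. The closest earlier results are due to Xiong \cite[Theorem~5 and Corollary~7]{Xio23}, and for $n=3$ they go back to Payne and Schiffer \cite{Pay56,Sch57}. Xiong proved \eqref{bound1} when $\Sigma$ is smooth and convex. For smooth $\Sigma$ on which every virtual mass potential has mean value zero, a condition satisfied by centrally symmetric domains, he proved
\begin{equation}\label{eq-Xiong2}
\xi_2\leq\max\left\{\frac{\mathrm{Cap}(\Sigma)}{|\Sigma|},\frac{(n-1)|\Sigma|}{nV}\right\},
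\end{equation}
where $\mathrm{Cap}$ is the electrostatic capacity. This gives \eqref{bound2} when the mean value condition and convexity both hold. Theorems~\ref{thm1} and~\ref{thm2} remove all these hypotheses and determine the equality cases.

\begin{rem}
The earlier proofs pass through Payne's inequality $\xi_1\leq\mathrm{Cap}(\Sigma)/|\Sigma|$. This cannot succeed in general, because $\mathrm{Cap}(\Sigma)/|\Sigma|$ is not bounded by any multiple of $|\Sigma|/V$; see Example~\ref{ex-cap}. Moreover, $\xi_1$ has no upper bound in terms of $V$ alone, even for convex sets \cite{BGGLP}.
\end{rem}

Both proofs are based on the gravitational potential $\Psi$ of $\Omega$. For Theorem~\ref{thm1} the test function is $\Psi$ itself, one of three candidates proposed in \cite{Xio23}. We estimate its Rayleigh quotient by a known pointwise gradient bound \cite{Tka18}. For Theorem~\ref{thm2} we use the components of
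\begin{equation*}
\nabla\Psi+|\nabla\Psi|\,a,\qquad a\in\R^n,\quad |a|\leq1.
\end{equation*}
The field $\nabla\Psi$ already occurs in the proof of Schiffer's bound for the virtual mass given in \cite[Section~6]{Xio23}. The additional term produces orthogonality to $\varphi_1$ without any symmetry. The main point is that it never pushes the Rayleigh quotient above Payne's bound. This follows from an energy estimate (Proposition~\ref{prop-energy}) and a boundary inequality (Proposition~\ref{prop-boundary}).

Next we turn to lower bounds. Let $\kappa_1,\dots,\kappa_{n-1}$ be the principal curvatures of $\Sigma$, taken positive for a ball. The logarithmic mean of $k_1,\dots,k_{n-1}\geq0$ is
\begin{equation*}
L(k_1,\dots,k_{n-1}):=\left((n-2)\int_0^\infty\prod_{i=1}^{n-1}\frac{1}{1+tk_i}\,dt\right)^{-1},
\end{equation*}
understood as $0$ if the integral diverges. It is continuous, homogeneous of degree one and non-decreasing in each variable, and $L(k,\dots,k)=k$. Two sharp lower bounds are known:
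\begin{equation}\label{eq-known}
\xi_1\geq(n-2)\min_\Sigma\frac{\langle x,\nu\rangle}{|x|^2},\qquad
\xi_1\geq(n-2)\min_\Sigma L(\kappa_1,\dots,\kappa_{n-1}).
\end{equation}
The first is Xiong's \cite[Theorem~1]{Xio23}, for $0\in\Omega$. The second is due to Bundrock, Girouard, Grebenkov, Levitin and Polterovich \cite[Theorem~1.11]{BGGLP}, for convex $\Omega$, and was extended to the $p$-Laplacian by Niu and Wang \cite{NW26}. Neither bound implies the other \cite{BGGLP}. We show that they are the two ends of one family.

\begin{thm}\label{thm3}
Let $U\subset\R^n$ ($n\geq3$) be an exterior domain with smooth boundary, and let $\tau>0$. Assume that for every $x\in\Sigma$ we have $\langle x,\nu\rangle+\tau>0$ and the open ball $B_\tau(x+\tau\nu)$ lies in $U$. Then
\begin{equation}\label{bound3}
\xi_1\geq(n-2)\min_\Sigma\left\{\frac{\langle x,\nu\rangle+\tau}{|x+\tau\nu|^2}\,L(1+\tau\kappa_1,\dots,1+\tau\kappa_{n-1})\right\},
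\end{equation}
and equality holds if and only if $\Omega$ is a ball centered at the origin.
\end{thm}

If $\langle x,\nu\rangle>0$ on $\Sigma$, all small $\tau$ are admissible, and $\tau\to0$ gives the first bound in \eqref{eq-known}. If $\Omega$ is convex, all large $\tau$ are admissible, and $\tau\to\infty$ gives the second. An intermediate value gives an estimate of a different kind.

\begin{corr}\label{corr1}
Let $\Omega$ be convex with smooth boundary and contained in a ball of radius $R$. Then
\begin{equation}\label{bound4}
\xi_1\geq\frac{n-2}{2}\min_\Sigma L\Big(\kappa_1+\frac1R,\dots,\kappa_{n-1}+\frac1R\Big),
\end{equation}
with equality if and only if $\Omega$ is that ball. In particular $\xi_1>(n-2)/(2R)$.
\end{corr}

\begin{rem}
For a flat plate of radius about $1$ and small thickness $h$ with a rounded rim, the first bound in \eqref{eq-known} is $O(h)$ for every choice of origin, and the second is $0$. The bound $(n-2)/(2R)$ does not degenerate. Its factor $1/2$ cannot be replaced by a larger number independent of $n$; see Example~\ref{ex-flat}. We do not know the best constant in a fixed dimension.
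\end{rem}

The proof of Theorem~\ref{thm3} follows the idea of \cite{BGGLP} of estimating the energy along rays. In place of normal rays we use rays with direction $x+\tau\nu$.

The paper is arranged as follows. Section~\ref{sec2} collects facts on the eigenvalue problem and on the gravitational potential. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec3} and~\ref{sec4}, and the lower bounds in Section~\ref{sec5}. Section~\ref{sec6} contains the boundary inequality and the two examples.

\section{Preliminaries}\label{sec2}

Following \cite{AH14}, $E^1(U)$ is the space of functions $f$ that are integrable on bounded subsets of $U$, satisfy $\nabla f\in L^2(U)$, and are such that $\{|f|\geq c\}$ has finite measure for each $c>0$. If $f$ minimizes the first quotient in \eqref{v-c}, so does $|f|$. Hence we may and do take $\varphi_1\geq0$.

Put $\omega_{n-1}=|\SS^{n-1}|$. The gravitational potential of $\Omega$ and its gradient are
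\begin{equation*}
\Psi(x)=-\frac{1}{(n-2)\omega_{n-1}}\int_\Omega\frac{dy}{|x-y|^{n-2}},\qquad
v(x):=\nabla\Psi(x)=\frac{1}{\omega_{n-1}}\int_\Omega\frac{x-y}{|x-y|^n}\,dy.
\end{equation*}
We write
\begin{equation*}
\rho:=|v|,\qquad M:=\nabla^2\Psi.
\end{equation*}
It is standard that $\Psi\in C^1(\R^n)\cap W^{2,2}_{\mathrm{loc}}(\R^n)$, with $\Delta\Psi=1$ in $\Omega$ and $\Delta\Psi=0$ in $U$; see \cite[Lemma~4.1 and Theorem~9.9]{GT01}. As $x\to\infty$,
\begin{equation}\label{eq-decay}
\Psi=O(|x|^{2-n}),\qquad v=\frac{V}{\omega_{n-1}}\frac{x}{|x|^n}+O(|x|^{-n}),\qquad M=O(|x|^{-n}).
\end{equation}
So $v$ is bounded and continuous and belongs to $H^1(\R^n;\R^n)$. The functions $\Psi$, $v_i$ and $\rho$ restrict to elements of $E^1(U)$. If $\Omega=B_R(x_0)$, Newton's theorem gives
\begin{equation}\label{eq-ball}
v=\frac{x-x_0}{n}\ \text{ in }\overline\Omega,\qquad \Psi=-\frac{R^2}{n(n-2)}\ \text{ on }\Sigma.
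\end{equation}

We need two integral identities.

\begin{lem}\label{lem-id}
For every $Z\in H^1(\R^n;\R^n)$,
\begin{equation}\label{eq-id1}
\int_{\R^n}\sum_{j=1}^n\langle\pt_jv,\pt_jZ\rangle dx=\int_\Omega\dv Z\,dx=\int_\Sigma\langle Z,\nu\rangle da.
\end{equation}
In particular,
\begin{equation}\label{eq-id2}
\int_{\R^n}|M|^2dx=V=\int_\Sigma\langle v,\nu\rangle da.
\end{equation}
Moreover, for every $b\in\R^n$,
\begin{equation}\label{eq-id3}
\int_\Sigma\Big\langle\frac12\rho^2b-\langle b,v\rangle v,\nu\Big\rangle da=0.
\end{equation}
\end{lem}

\begin{proof}
For smooth compactly supported $Z$, two integrations by parts give
\begin{equation*}
\int_{\R^n}\sum_{i,j}\Psi_{ij}\,\pt_jZ_i\,dx=\int_{\R^n}\Delta\Psi\,\dv Z\,dx=\int_\Omega\dv Z\,dx.
\end{equation*}
Density and the divergence theorem yield \eqref{eq-id1}, and $Z=v$ yields \eqref{eq-id2}. Since $M$ is symmetric and $\dv v=1$ in $\Omega$, the field in \eqref{eq-id3} has divergence $-\langle b,v\rangle$ in $\Omega$. Finally $\int_\Omega v\,dx=0$, because the kernel $(x-y)/|x-y|^n$ is antisymmetric.
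\end{proof}

We also set
\begin{equation*}
\theta:=\frac{n-1}{n}.
\end{equation*}
If $T$ is a symmetric trace-free $n\times n$ matrix, its operator norm and its Hilbert--Schmidt norm satisfy
\begin{equation}\label{eq-Kato}
\|T\|_{\mathrm{op}}^2\leq\theta|T|^2.
\end{equation}
Indeed, each eigenvalue satisfies $t_k^2=(\sum_{i\neq k}t_i)^2\leq(n-1)(|T|^2-t_k^2)$. This is the inequality behind the refined Kato inequality of Stein and Weiss \cite{SW60}.

\section{A gradient estimate and proof of Theorem~\ref{thm1}}\label{sec3}

The next lemma is not new. It is a limiting case of Tkachev's estimates \cite{Tka18}, and the idea of the proof goes back to Ahlfors and Beurling \cite{AB50}. We include the short argument because we need the equality case.

\begin{lem}\label{lem-grad}
Let $u:=-\Psi>0$. At every point of $\R^n$,
\begin{equation}\label{eq-grad}
\rho^2\leq\frac{n-2}{n}\,u.
\end{equation}
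If equality holds at one point, then $\Omega$ is a ball.
\end{lem}

\begin{proof}
Fix $x$. If $v(x)=0$, the inequality is strict. Otherwise put $e=v(x)/\rho(x)$ and $t=n\rho(x)$. Then
\begin{equation*}
2t\langle v(x),e\rangle-(n-2)u(x)=\frac{1}{\omega_{n-1}}\int_\Omega\frac{2t\langle x-y,e\rangle-|x-y|^2}{|x-y|^n}\,dy.
\end{equation*}
The integrand is positive in the ball $B_t(x-te)$ and negative outside its closure. So the integral increases when $\Omega$ is replaced by this ball, and strictly so unless the two sets agree up to a null set. For the ball, \eqref{eq-ball} shows that the value is $2t^2/n-t^2/n=t^2/n$. Hence $2n\rho^2-(n-2)u\leq n\rho^2$ at $x$, which is \eqref{eq-grad}. A Lipschitz open set that agrees with a ball up to a null set is that ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Put $c=\sqrt{(n-2)/n}$. The function $u$ is harmonic in $U$ and $\nabla u=-v$. By \eqref{v-c}, Green's formula, \eqref{eq-decay} and \eqref{eq-grad},
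\begin{equation*}
\xi_1\int_\Sigma u^2da\leq\int_U|\nabla u|^2dx=\int_\Sigma u\langle v,\nu\rangle da\leq c\int_\Sigma u^{3/2}da.
\end{equation*}
On the other hand, \eqref{eq-id2} and \eqref{eq-grad} give
\begin{equation}\label{eq-V}
V\leq\int_\Sigma\rho\,da\leq c\int_\Sigma u^{1/2}da.
\end{equation}
We multiply these two estimates and apply H\"older's inequality to each factor:
\begin{equation*}
\xi_1V\int_\Sigma u^2da\leq c^2\int_\Sigma u^{3/2}da\int_\Sigma u^{1/2}da\leq c^2|\Sigma|\int_\Sigma u^2da.
\end{equation*}
This proves \eqref{bound1}. Equality forces equality in \eqref{eq-V}, hence in \eqref{eq-grad} at some point of $\Sigma$, and so $\Omega$ is a ball. Conversely, balls give equality.
\end{proof}

\section{An energy estimate and proof of Theorem~\ref{thm2}}\label{sec4}

In $\Omega$ the matrix $M$ has trace one. There we write
\begin{equation*}
M=\frac1nI+T,\qquad \beta:=\sqrt\theta\,|T|.
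\end{equation*}
Thus $T$ is trace-free, $\|T\|_{\mathrm{op}}\leq\beta$ by \eqref{eq-Kato}, and $|M|^2=1/n+\beta^2/\theta$ in $\Omega$. From \eqref{eq-id2} we get
\begin{equation}\label{eq-MU}
\int_U|M|^2dx=\theta V-\frac1\theta\int_\Omega\beta^2dx.
\end{equation}

\begin{prop}\label{prop-energy}
Let $a\in\R^n$, $s=|a|$ and $F=v+\rho a$. Then
\begin{equation}\label{eq-energy}
\int_U|\nabla F|^2dx\leq\theta(1+s^2)V+2\theta\int_\Sigma\rho\langle a,\nu\rangle da-\int_\Omega E\,dx,
\end{equation}
where
\begin{equation*}
E:=(1-s)^2\beta^2+\frac{(\beta-\theta s)^2}{n-1}\geq0.
\end{equation*}
\end{prop}

\begin{proof}
We have $|\nabla F|^2=|M|^2+2\langle Ma,\nabla\rho\rangle+s^2|\nabla\rho|^2$. Almost everywhere, $\nabla\rho=Mv/\rho$ on $\{v\neq0\}$ and $\nabla\rho=0$ on $\{v=0\}$. So $|\nabla\rho|\leq\|M\|_{\mathrm{op}}$. As $M$ is trace-free in $U$, this gives
\begin{equation*}
|\nabla\rho|^2\leq\theta|M|^2\ \text{ in }U,\qquad |\nabla\rho|\leq\beta+\frac1n\ \text{ in }\Omega.
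\end{equation*}

For the mixed term we apply \eqref{eq-id1} to $Z=\rho a$. It says that $\int_{\R^n}\langle Ma,\nabla\rho\rangle dx=\int_\Omega\langle a,\nabla\rho\rangle dx$. Since $I-M=\theta I-T$ in $\Omega$, we obtain
\begin{align*}
\int_U\langle Ma,\nabla\rho\rangle dx&=\theta\int_\Omega\langle a,\nabla\rho\rangle dx-\int_\Omega\langle Ta,\nabla\rho\rangle dx\\
&\leq\theta\int_\Sigma\rho\langle a,\nu\rangle da+s\int_\Omega\beta\Big(\beta+\frac1n\Big)dx.
\end{align*}
Together with \eqref{eq-MU} this yields
\begin{align*}
\int_U|\nabla F|^2dx\leq{}&(1+\theta s^2)\Big(\theta V-\frac1\theta\int_\Omega\beta^2dx\Big)\\
&+2\theta\int_\Sigma\rho\langle a,\nu\rangle da+2s\int_\Omega\beta\Big(\beta+\frac1n\Big)dx.
\end{align*}
Now $\theta^2=\theta-(n-1)/n^2$ and $1/\theta=1+1/(n-1)$. Hence the right-hand side equals that of \eqref{eq-energy}, because
\begin{equation*}
\frac{(n-1)s^2}{n^2}+\Big(1+\frac1{n-1}+s^2\Big)\beta^2-2s\beta^2-\frac{2s\beta}{n}=E.\qedhere
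\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Both sides of \eqref{bound2} scale in the same way under dilations. So we may assume $V=|\Sigma|$, and we must show $\xi_2\leq\theta$.

First we choose $a$. Since $\varphi_1\geq0$, we have $|\int_\Sigma\varphi_1v\,da|\leq\int_\Sigma\varphi_1\rho\,da$. Hence there is $a\in\R^n$ with $s=|a|\leq1$ such that $F=v+\rho a$ satisfies $\int_\Sigma\varphi_1F\,da=0$. We apply \eqref{v-c} to each component of $F$ and add:
\begin{equation}\label{eq-RQ}
\xi_2\int_\Sigma|F|^2da\leq\int_U|\nabla F|^2dx.
\end{equation}
The right-hand side is positive. Indeed, by \eqref{eq-decay}, $F$ tends to zero at infinity, while $\langle F,x\rangle>0$ for large $x$ orthogonal to $a$.

Next we compute the boundary integral. Put $\eta:=\int_\Sigma|v-\nu|^2da$. By \eqref{eq-id2} and $V=|\Sigma|$ we have $\int_\Sigma\rho^2da=V+\eta$. Therefore
\begin{equation*}
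\int_\Sigma|F|^2da=(1+s^2)(V+\eta)+2\int_\Sigma\rho\langle a,v\rangle da.
\end{equation*}
Combining this with Proposition~\ref{prop-energy}, we find
\begin{equation*}
\theta\int_\Sigma|F|^2da-\int_U|\nabla F|^2dx\geq\theta\Big((1+s^2)\eta+2\int_\Sigma\rho\langle a,v-\nu\rangle da\Big)+\int_\Omega E\,dx.
\end{equation*}
Proposition~\ref{prop-boundary} below states that $|\int_\Sigma\rho\,(v-\nu)\,da|\leq\eta$. So
\begin{equation}\label{eq-final}
\theta\int_\Sigma|F|^2da-\int_U|\nabla F|^2dx\geq\theta(1-s)^2\eta+\int_\Omega E\,dx\geq0.
\end{equation}
In particular $\int_\Sigma|F|^2da>0$, and \eqref{eq-RQ} gives $\xi_2\leq\theta$.

Finally suppose $\xi_2=\theta$. By \eqref{eq-RQ} and \eqref{eq-final}, $(1-s)^2\eta=0$ and $E=0$ almost everywhere in $\Omega$. The latter means $\beta=\theta s$ and $s\in\{0,1\}$. If $s=1$, then \eqref{eq-MU} gives $M=0$ in $U$, which contradicts \eqref{eq-decay}. So $s=0$, $\beta=0$ and $\eta=0$.

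Let $\Omega_1,\dots,\Omega_N$ be the components of $\Omega$; their closures are disjoint. Since $\beta=0$, we have $v=(x-x_j)/n$ in $\Omega_j$ for some point $x_j$. Since $\eta=0$ and $v$ is continuous, $|v|=1$ on $\pt\Omega_j$. Hence $\Omega_j=B_n(x_j)$. Suppose $N\geq2$, and let $\Psi'$ be the gravitational potential of $\Omega':=\Omega\setminus\Omega_1$. By \eqref{eq-ball}, $\nabla\Psi'=0$ in $\Omega_1$. As $\Psi'$ is harmonic in the connected set $\R^n\setminus\overline{\Omega'}$, it is constant there. This is impossible, since $\Psi'<0$ and $\Psi'\to0$ at infinity. Thus $\Omega$ is a ball. Conversely, balls give equality.
\end{proof}

\section{Proofs of Theorem~\ref{thm3} and Corollary~\ref{corr1}}\label{sec5}

Under the assumptions of Theorem~\ref{thm3}, set
\begin{equation*}
\zeta(x):=x+\tau\nu(x),\qquad \Phi(x,t):=x+t\zeta(x),\qquad x\in\Sigma,\ t>0.
\end{equation*}
We have $\langle\zeta,\nu\rangle>0$, and the exterior ball condition implies $1+\tau\kappa_i\geq0$. The differential of $\Phi$ multiplies the $i$th principal direction by $1+t(1+\tau\kappa_i)$, and $\pt_t\Phi=\zeta$. So the Jacobian of $\Phi$ is
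\begin{equation*}
J(x,t)=(\langle x,\nu\rangle+\tau)\prod_{i=1}^{n-1}\big(1+t(1+\tau\kappa_i)\big)>0.
\end{equation*}

\begin{lem}\label{lem-inj}
The map $\Phi$ is injective on $\Sigma\times(0,\infty)$ and takes values in $U$.
\end{lem}

\begin{proof}
Let $d$ be the signed distance to $\Sigma$, positive in $U$. Let $y\in\Sigma$ and $0\leq r<\tau$. By the exterior ball condition, $y$ is the unique point of $\Sigma$ nearest to $y+r\nu(y)$. At $y+r\nu(y)$ the function $d$ therefore equals $r$ and is differentiable with gradient $\nu(y)$.

Fix $z=\Phi(x,t)$ and consider the continuous function
\begin{equation*}
g(\sigma):=d(\sigma z)-(1-\sigma)\tau,\qquad 0<\sigma\leq1.
\end{equation*}
If $g(\sigma)=0$, then $\sigma z=y+(1-\sigma)\tau\nu(y)$ for some $y\in\Sigma$, and so
\begin{equation*}
g'(\sigma)=\langle z,\nu(y)\rangle+\tau=\frac{\langle y,\nu(y)\rangle+\tau}{\sigma}>0.
\end{equation*}
Hence $g$ has at most one zero and is positive to the right of it. For $\sigma_0=1/(1+t)$ we have $\sigma_0z=x+(1-\sigma_0)\tau\nu(x)$, so $\sigma_0$ is this zero. It follows that $d(z)=g(1)>0$. It also follows that $z$ determines $t$, and then $x$, as the point of $\Sigma$ nearest to $\sigma_0z$.
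\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Write $\varphi=\varphi_1$. This function is smooth on $\overline U$, and near infinity it has an expansion in decaying harmonics that can be differentiated term by term; see \cite[Section~2]{Xio23}. Let
\begin{equation*}
w(x):=\Big(|\zeta(x)|^2\int_0^\infty\frac{dt}{J(x,t)}\Big)^{-1},
\end{equation*}
so that the right-hand side of \eqref{bound3} is $\min_\Sigma w$. Since $\varphi(x)=-\int_0^\infty\langle\nabla\varphi(\Phi),\zeta\rangle dt$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-ray}
w(x)\varphi(x)^2\leq\int_0^\infty\frac{\langle\nabla\varphi(\Phi),\zeta\rangle^2}{|\zeta|^2}J\,dt\leq\int_0^\infty|\nabla\varphi(\Phi)|^2J\,dt.
\end{equation}
We integrate over $\Sigma$ and use Lemma~\ref{lem-inj}:
\begin{equation*}
\int_\Sigma w\varphi^2da\leq\int_U|\nabla\varphi|^2dx=\xi_1\int_\Sigma\varphi^2da.
\end{equation*}
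This proves \eqref{bound3}. For $\Omega=B_R(0)$ we have $w=(n-2)/R$, so equality holds.

Conversely, assume equality. By \eqref{eq-ray} and continuity, $\nabla\varphi$ is parallel to $\zeta(x)$ along each ray $\Phi(x,\cdot)$. Since $\varphi\geq0$, the leading coefficient $c$ of its expansion is positive. Choosing a center $x_0$ that removes the dipole term, we get
\begin{equation*}
\nabla\varphi(z)=-(n-2)c\,\frac{z-x_0}{|z-x_0|^n}+O(|z|^{-n-1}).
\end{equation*}
Thus the component of $z-x_0$ orthogonal to $\nabla\varphi(z)$ is $O(|z|^{-1})$. Far out on a ray this is the component orthogonal to $\zeta(x)$, which is constant along the ray. It therefore vanishes, and $x-x_0$ is parallel to $\zeta(x)$.

Consequently $\nabla\varphi(z)$ is parallel to $z-x_0$ on the open image of $\Phi$, and on all of $U$ by analyticity. So $\varphi$ is radial about $x_0$ near infinity, and hence $\varphi=c|z-x_0|^{2-n}$ in $U$. The boundary condition now reads
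\begin{equation*}
(n-2)\langle x-x_0,\nu\rangle=\xi_1|x-x_0|^2\quad\text{on }\Sigma.
\end{equation*}
As in \cite{Xio23}, we evaluate it where $|x-x_0|$ is largest and where it is smallest. Both extreme values equal $(n-2)/\xi_1$, so $\Sigma$ is a sphere centered at $x_0$. Finally, $x-x_0$ is parallel to $x+\tau\nu$, so $x_0$ is parallel to every normal of this sphere. Hence $x_0=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corr1}]
After a translation, $\Omega\subset B_R(0)$. Take $\tau=R$. The exterior ball condition holds by convexity. For $x\in\Sigma$ and $y\in\Omega$ we have $\langle x,\nu\rangle\geq\langle y,\nu\rangle>-R$. Moreover,
\begin{equation*}
|x+R\nu|^2=|x|^2+2R\langle x,\nu\rangle+R^2\leq2R(\langle x,\nu\rangle+R).
\end{equation*}
So \eqref{bound4} follows from \eqref{bound3} and the homogeneity of $L$. Equality in \eqref{bound4} implies equality in \eqref{bound3}, so that $\Omega=B_r(0)$. For such a ball, equality holds exactly when $r=R$. The last assertion follows from $\kappa_i\geq0$ and the equality case.
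\end{proof}

\section{Auxiliary and related results}\label{sec6}

\subsection{A boundary inequality}

We now prove the estimate used in \eqref{eq-final}. It needs no normalization of $\Omega$.

\begin{prop}\label{prop-boundary}
The field $v=\nabla\Psi$ satisfies
\begin{equation}\label{eq-boundary}
\left|\int_\Sigma|v|\,(v-\nu)\,da\right|\leq\int_\Sigma|v-\nu|^2da.
\end{equation}
\end{prop}

The idea is to add quantities whose integrals vanish or have a sign, until the inequality holds pointwise. Besides \eqref{eq-id3}, we use the following lemma. Fix a unit vector $b$, and put
\begin{equation*}
p(r):=\frac12\min\{r-1,1\}^2\qquad(r\geq1).
\end{equation*}
Define $X:\R^n\to\R^n$ by $X(y)=0$ for $|y|\leq1$, and
\begin{equation*}
X(y):=\big((r-1)^2-p(r)\big)\frac{y}{r}+\Big(\frac12(r-1)^2-p(r)\Big)b\qquad\text{for }r=|y|\geq1.
\end{equation*}

\begin{lem}\label{lem-X}
We have $\int_\Sigma\langle X(v),\nu\rangle da\geq0$.
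\end{lem}

\begin{proof}
The map $X$ is locally Lipschitz, and it is smooth away from the spheres $r=1$ and $r=2$. We claim that $\langle DX(y)h,h\rangle\geq0$ away from these spheres for all $h\in\R^n$. This is clear for $r<1$. For $r>1$ write $X=m_1(r)y/r+m_2(r)b$. Let $h_1=\langle h,y\rangle/r$, and let $h_2$ be the length of the part of $h$ orthogonal to $y$. Then
\begin{equation*}
\langle DX(y)h,h\rangle=m_1'h_1^2+\frac{m_1}{r}h_2^2+m_2'h_1\langle b,h\rangle.
\end{equation*}
For $1<r<2$ we have $m_1=(r-1)^2/2$ and $m_2=0$, so this is non-negative. For $r>2$ put $q=r-1>1$. Then $m_1'=2q$, $m_2'=q$ and
\begin{equation*}
\frac{m_1}{r}=\frac{q^2-1/2}{q+1}\geq\frac q4,
\end{equation*}
because $3q^2-q-2=(3q+2)(q-1)\geq0$. Since $|\langle b,h\rangle|\leq|h_1|+h_2$, we get
\begin{equation*}
\langle DX(y)h,h\rangle\geq2qh_1^2+\frac q4h_2^2-q|h_1|(|h_1|+h_2)=q\Big(|h_1|-\frac{h_2}{2}\Big)^2\geq0.
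\end{equation*}
This proves the claim. Integrating along segments gives $\langle X(y)-X(y'),y-y'\rangle\geq0$ for all $y,y'\in\R^n$.

Since $v$ is bounded and $X(0)=0$, the field $Z=X(v)$ lies in $H^1(\R^n;\R^n)$. By the last inequality, the difference quotients of $v$ and $Z$ in any direction have non-negative inner product. They converge in $L^2$, so $\int_{\R^n}\langle\pt_jv,\pt_jZ\rangle dx\geq0$ for each $j$. The lemma now follows from \eqref{eq-id1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-boundary}]
It suffices to show that, for every unit vector $b$,
\begin{equation*}
\mathcal I:=\int_\Sigma\big(|v-\nu|^2+\rho\langle b,v-\nu\rangle\big)da\geq0.
\end{equation*}
Define
\begin{equation*}
A:=1+\rho^2+\rho\langle b,v\rangle\geq1,\qquad Y:=(2+\langle b,v\rangle)v-\frac12(\rho-1)^2b.
\end{equation*}
The integrand of $\mathcal I$ is $A-\langle2v+\rho b,\nu\rangle$, and
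\begin{equation*}
2v+\rho b-Y=\Big(\frac12\rho^2b-\langle b,v\rangle v\Big)+\frac12b.
\end{equation*}
Both terms on the right have zero flux through $\Sigma$, the first by \eqref{eq-id3}. With Lemma~\ref{lem-X} we deduce
\begin{equation*}
\mathcal I=\int_\Sigma\big(A-\langle Y,\nu\rangle\big)da\geq\int_\Sigma\big(A-\langle Y+X(v),\nu\rangle\big)da.
\end{equation*}

It remains to check that $|Y+X(v)|\leq A$ pointwise. Write $v=\rho e$ with $|e|=1$. Since $(2+\langle b,v\rangle)\rho=A-(\rho-1)^2$, we have
\begin{equation*}
Y=\big(A-(\rho-1)^2\big)e-\frac12(\rho-1)^2b.
\end{equation*}
If $\rho\leq1$, then $X(v)=0$ and $(\rho-1)^2\leq1\leq A$, so $|Y|\leq A-\frac12(\rho-1)^2\leq A$. If $\rho\geq1$, then
\begin{equation*}
Y+X(v)=\big(A-p(\rho)\big)e-p(\rho)b.
\end{equation*}
This has length at most $A$, because $0\leq p(\rho)\leq1/2<A$.
\end{proof}

\subsection{Two examples}

The first example shows that Theorem~\ref{thm1} cannot be deduced from a bound on the capacity, and that \eqref{eq-Xiong2} can be much weaker than \eqref{bound2}.

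\begin{exam}\label{ex-cap}
Let $\Omega_\varepsilon$ be the disjoint union of a unit ball and $N=\lfloor\varepsilon^{3/2-n}\rfloor$ balls of radius $\varepsilon$. As $\varepsilon\to0$ we have $N\varepsilon^{n-1}\to0$, so $|\Sigma|\to\omega_{n-1}$ and $|\Sigma|/V\to n$. When the balls are moved far apart, the capacity tends to the sum of their capacities, which is $(n-2)\omega_{n-1}(1+N\varepsilon^{n-2})$. Since $N\varepsilon^{n-2}\to\infty$, the ratio $\mathrm{Cap}(\Sigma)/|\Sigma|$ can be made arbitrarily large while $|\Sigma|/V$ stays bounded.
\end{exam}

The second example concerns the constant in Corollary~\ref{corr1}.

\begin{exam}\label{ex-flat}
Let $0<r<1$, and let $D\subset\R^{n-1}$ be the centered ball of radius $r$. Choose a smooth convex $\Omega\subset B_1(0)\cap\{x_n<0\}$ whose boundary contains $D\times\{0\}$. Let $\psi$ be the first Dirichlet eigenfunction of $D$, extended by zero. Its eigenvalue is $k^2$ with $k=j_{(n-3)/2}/r$, where $j_\mu$ is the first positive zero of the Bessel function $J_\mu$. On $U$ define $f=\psi(x')e^{-kx_n}$ for $x_n\geq0$ and $f=0$ for $x_n<0$. Then $f\in E^1(U)$ and
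\begin{equation*}
\int_U|\nabla f|^2dx=k\int_D\psi^2dx'=k\int_\Sigma f^2da.
\end{equation*}
So $\xi_1\leq k$. Letting $r\to1$, we see that the infimum of $R\,\xi_1$ over smooth convex bodies, with $R$ the circumradius, lies between $(n-2)/2$ and $j_{(n-3)/2}$. Since $j_\mu/\mu\to1$ as $\mu\to\infty$, the ratio of these two numbers tends to $1$ as $n\to\infty$.
\end{exam}

\begin{thebibliography}{99}

\bibitem{AB50} L.~Ahlfors and A.~Beurling, \emph{Conformal invariants and function-theoretic null-sets}, Acta Math. \textbf{83} (1950), 101--129.

\bibitem{AH14} G.~Auchmuty and Q.~Han, \emph{Representations of solutions of Laplacian boundary value problems on exterior regions}, Appl. Math. Optim. \textbf{69} (2014), 21--45.

\bibitem{BGGLP} L.~Bundrock, A.~Girouard, D.~S.~Grebenkov, M.~Levitin and I.~Polterovich, \emph{The exterior Steklov problem for Euclidean domains}, to appear in J. Spectr. Theory, arXiv:2511.09490.

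\bibitem{GT01} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{NW26} Y.~Niu and T.~Wang, \emph{A sharp curvature lower bound for the first exterior $p$-harmonic Steklov eigenvalue}, arXiv:2609.11517.

\bibitem{Pay56} L.~E.~Payne, \emph{New isoperimetric inequalities for eigenvalues and other physical quantities}, Comm. Pure Appl. Math. \textbf{9} (1956), 531--542.

\bibitem{Sch57} M.~Schiffer, \emph{Sur la polarisation et la masse virtuelle}, C. R. Acad. Sci. Paris \textbf{244} (1957), 3118--3121.

\bibitem{SW60} E.~M.~Stein and G.~Weiss, \emph{On the theory of harmonic functions of several variables. I}, Acta Math. \textbf{103} (1960), 25--62.

\bibitem{Tka18} V.~G.~Tkachev, \emph{Sharp pointwise gradient estimates for Riesz potentials with a bounded density}, arXiv:1803.11376.

\bibitem{Xio23} C.~Xiong, \emph{Sharp bounds for the first two eigenvalues of an exterior Steklov eigenvalue problem}, arXiv:2304.11297.

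\end{thebibliography}

\end{document}
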